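\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\ini}{\mathsf{in}}
\newcommand{\ter}{\mathsf{ter}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hB}{\widehat{B}}

\title[Wasteful partial linkages yield hindrances]{A short proof that wasteful partial linkages yield hindrances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{hindrance, linkage, web, popular vertex}
\subjclass[2020]{Primary: 05C63. Secondary: 05C20, 05C40}

\begin{document}

\begin{abstract}
Consider a set of disjoint $AB$-paths in a digraph of arbitrary size. Jo\'o proved that if these paths miss more vertices of $A$ than of $B$, then there is a hindrance, that is, some proper subset of $A$ can be linked onto an $AB$-separator. We give a short, self-contained proof. It finds a hindrance in an auxiliary digraph and carries it back to the original digraph by composing two injections.
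\end{abstract}
\maketitle

\section{Introduction}
By Hall's theorem, the side $A$ of a finite bipartite graph $G=(A,B,E)$ can be covered by a matching unless some $X\subseteq A$ has too few neighbours. For infinite graphs it is more useful to express ``too few'' by a matching than by cardinality. Thus $G$ is called \emph{hindered} if, for some $X\subseteq A$, there is a matching of $N_G(X)$ into $X$ that leaves a vertex of $X$ uncovered.

The notion extends from matchings to disjoint paths. A \emph{web} $(D,A,B)$ consists of a digraph $D$ and two vertex sets $A$ and $B$ such that no edge enters a vertex of $A$ or leaves a vertex of $B$. A \emph{hindrance} is a set of disjoint paths whose initial vertices form a proper subset of $A$ and whose terminal vertices form an $AB$-separator. A web that has one is \emph{hindered}. These are the obstructions on which Aharoni and Berger \cite{AB} based their proof of Menger's theorem for infinite graphs.

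A set of disjoint $AB$-paths is a \emph{partial linkage}. It is \emph{wasteful} if the set of vertices it misses in $A$ has larger cardinality than the set of vertices it misses in $B$. Our aim is a short proof of the following theorem and of its bipartite case.

\begin{theorem}[Jo\'o \cite{J1}]\label{thm: main}
Every web with a wasteful partial linkage is hindered.
\end{theorem}

\begin{corollary}[Jo\'o \cite{J1}]\label{cor: bipartite}
A bipartite graph $G=(A,B,E)$ is hindered whenever some matching $M$ satisfies $|A\setminus V(M)|>|B\setminus V(M)|$.
\end{corollary}

The proof in \cite{J1} adapts Aharoni's method of popular vertices \cite{A84}, which also appears in \cite{AB} and was later extended to matroids in \cite{J2}. It modifies the web in $\omega$ rounds, each time replacing the unpopular target vertices by their in-neighbours. Every round changes the alternating trails, and most of the work goes into showing that popularity and several cardinality bounds survive the rounds and the passage to the limit.

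We keep the idea of popularity, but replace an unpopular vertex by a \emph{small set witnessing its unpopularity}. The cardinality bound is then automatic. Moreover, popularity always refers to the same auxiliary digraph, so no sequence of webs and no limit web is needed. A single transfer lemma leads back to the original web, and it also settles the case where only finitely many vertices of $B$ are missed. We assume neither augmenting trail lemmas nor any form of Menger's theorem.

The other ingredients have well-known origins. Our auxiliary digraph is a compact encoding of alternating paths after the usual doubling of vertices (see \cite{A83,AB}). The greedy choice of paths to popular vertices follows \cite{J1}, and Lemma \ref{lem: separator} is a closure argument of L\"owenheim--Skolem type.

Section \ref{sec: notation} fixes the notation, Section \ref{sec: proof} contains the proofs, and Section \ref{sec: outlook} comments on two related problems.

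\section{Notation}\label{sec: notation}
Digraphs may be infinite. They have no loops, but may contain both $uv$ and $vu$ as edges. The \emph{components} of a digraph are those of its underlying undirected graph. We write $N_D^{+}(R)$ for the set of vertices outside $R$ that receive an edge of $D$ from $R$.

Paths are finite and directed, and may consist of a single vertex. In a web $(D,A,B)$, an \emph{$AB$-path} is a path from $A$ to $B$, and an \emph{$AB$-separator} is a vertex set meeting every such path. Note that a path in a web can meet $A$ only in its first vertex and $B$ only in its last.

Let $\cP$ be a set of disjoint paths in a digraph on $V$. Its sets of vertices, edges, initial vertices and terminal vertices are denoted by $V(\cP)$, $E(\cP)$, $\ini(\cP)$ and $\ter(\cP)$. The \emph{predecessor map} of $\cP$ is the bijection
\[
V\setminus\ini(\cP)\longrightarrow V\setminus\ter(\cP)
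\]
that sends $v$ to $u$ if $uv\in E(\cP)$ and fixes every vertex outside $V(\cP)$.

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}
Let $\cP$ be a wasteful partial linkage in a web $(D,A,B)$, where $D=(V,E)$. Put $\hA:=A\setminus\ini(\cP)$ and $\hB:=B\setminus\ter(\cP)$, so that $|\hA|>|\hB|$.

\subsection{Preparations}
Let $p$ be the predecessor map of $\cP$. It fixes every vertex of $\hA\cup\hB$, and hence
\begin{equation}\label{eq: range}
p(V\setminus A)=V\setminus\bigl(\hA\cup\ter(\cP)\bigr).
\end{equation}
Put $E^{\circ}:=E\cup\{vv:\ v\in V\setminus A\}$ and define the auxiliary digraph $D^{*}=(V,E^{*})$ by
\[
E^{*}:=\{\,u\,p(v):\ uv\in E^{\circ},\ u\neq p(v)\,\}.
\]
By \eqref{eq: range}, no edge of $D^{*}$ enters a vertex of $\hA\cup\ter(\cP)$. No edge of $D^{*}$ leaves a vertex $u\in\hB$, because $uv\in E^{\circ}$ then forces $u=v=p(v)$. Therefore $(D^{*},X,\hB)$ is a web for every $X\subseteq\hA$.

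\begin{lemma}\label{lem: transfer}
Let $X\subseteq\hA$. If $(D^{*},X,\hB)$ has a hindrance $\cQ$ such that all components of $(V,E(\cP)\cup E(\cQ))$ are finite, then $(D,A,B)$ is hindered.
\end{lemma}

\begin{proof}
Let $T:=\ter(\cQ)$, and let $R$ be the set of vertices reachable from $X\setminus T$ in $D^{*}-T$. Then $V(\cQ)\setminus T\subseteq R$. The set $R$ misses $\hB$, since $T$ is an $X\hB$-separator in $D^*$. It also misses $\ter(\cP)$, whose vertices lie outside $X$ and receive no edge of $D^{*}$. So every $AB$-path in $D$ has a first vertex outside $R$, which shows that
\[
S:=(A\setminus R)\cup N_D^{+}(R)
\]
is an $AB$-separator in $D$. We shall link a proper subset of $A$ onto $S$.

Let $q$ be the predecessor map of $\cQ$. By \eqref{eq: range} and $\ini(\cQ)\subseteq\hA$, the formula
\[
f(v):=q(p(v))
\]
defines an injection $f\colon V\setminus A\to V$. It has two properties.

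\smallskip
(a) \emph{$f(v)\,v\in E^{\circ}$ for every $v\in V\setminus A$.}
If $p(v)\notin V(\cQ)$, then $f(v)=p(v)$, and $p(v)\,v\in E^{\circ}$ by the definition of $p$. Otherwise $f(v)\,p(v)\in E(\cQ)\subseteq E^{*}$, and the claim follows from the definition of $E^{*}$ because $p$ is injective.

\smallskip
(b) \emph{$f(v)\in R$ for every $v\in(R\cup S)\setminus A$.}
There is a $u\in R$ with $uv\in E^{\circ}$ (take $u=v$ if $v\in R$). Then $p(v)=u$ or $u\,p(v)\in E^{*}$, so $p(v)\in R\cup T$. If $p(v)\notin V(\cQ)$, then $f(v)=p(v)\in R$. Otherwise $f(v)\in V(\cQ)\setminus T\subseteq R$.

\smallskip
For each $s\in S$, form the sequence $s,f(s),f^{2}(s),\dots$, stopping when a term lies in $A$. By (b), all terms but the first lie in $R$, and thus outside $S$. If $f^{i}(s)=f^{j}(s')$ with $s,s'\in S$ and $i\leq j$, then $s=f^{j-i}(s')$ by injectivity, whence $i=j$ and $s=s'$. So the sequences are pairwise disjoint and have no repetitions. Each of them stays in one component of $(V,E(\cP)\cup E(\cQ))$, hence is finite and ends in $A$. By (a), the reversed sequences are disjoint paths of $D$ that link a subset of $A$ onto $S$.

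To see that this subset is proper, pick $a\in X\setminus\ini(\cQ)$. No edge of $D^{*}$ enters $a$, so $a\notin V(\cQ)$. Consequently $a\in R$ and $q(a)=a$. The former gives $a\notin S$. The latter shows that $f(v)=a$ would imply $p(v)=a$, contrary to \eqref{eq: range}. Thus none of our paths contains $a$.
\end{proof}

\subsection{Induction in the finite case}
Suppose that $n:=|\hB|$ is finite. We use induction on $n$, for all webs simultaneously. Choose $X\subseteq\hA$ with $|X|=n+1$. If $D^{*}$ has no $X\hB$-path, as is the case when $n=0$, then $\cQ:=\emptyset$ is a hindrance in $(D^{*},X,\hB)$. Otherwise, one such path is on its own a wasteful partial linkage in this web, missing $n$ vertices of $X$ and $n-1$ vertices of $\hB$. The induction hypothesis then provides a hindrance $\cQ$ in $(D^{*},X,\hB)$. In both cases $\cQ$ has at most $n$ paths, so the components of $(V,E(\cP)\cup E(\cQ))$ are finite and Lemma \ref{lem: transfer} applies.

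\subsection{A small separator of popular vertices}
Suppose now that $\hB$ is infinite, and call a set \emph{small} if its cardinality is at most $|\hB|$. A vertex $v\in V$ is \emph{popular} if for every small $F\subseteq V\setminus\{v\}$ there is a path in $D^{*}$ from $\hA$ to $v$ that avoids $F$. In particular, the vertices of $\hA$ are popular.

\begin{lemma}\label{lem: separator}
In $D^{*}$ there is a small $\hA\hB$-separator $T$ consisting of popular vertices.
\end{lemma}

\begin{proof}
For each unpopular $v$, fix a small set $F_v\subseteq V\setminus\{v\}$ meeting all paths of $D^{*}$ from $\hA$ to $v$. Let
\[
Z_0:=\hB,\qquad Z_{n+1}:=\bigcup\{F_v:\ v\in Z_n\text{ is unpopular}\},\qquad Z:=\bigcup_{n<\omega}Z_n.
\]
Each $Z_n$ is small, and hence so is $Z$. Let $T$ be the set of popular vertices in $Z$. Given an $\hA\hB$-path in $D^{*}$, let $v$ be its first vertex in $Z$. If $v$ were unpopular, the path would meet $F_v\subseteq Z$ before $v$. Thus $v\in T$.
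\end{proof}

It remains to link a subset of $\hA$ onto $T$ in such a way that Lemma \ref{lem: transfer} applies. Partition $V$ into finite \emph{classes}, namely the vertex sets of the paths in $\cP$ and the singletons of all other vertices. Write $[U]$ for the union of the classes that meet $U$. Well-order $T$ and choose recursively, for each $t\in T$, a path $Q_t$ in $D^{*}$ from $\hA$ to $t$ such that
\begin{equation}\label{eq: greedy}
V(Q_t)\cap\Bigl[\,T\cup\bigcup_{s<t}V(Q_s)\Bigr]=\{t\}.
\end{equation}
This is possible because $t$ is popular and the set to be avoided is small. Let $\cQ:=\{Q_t:\ t\in T\}$.

Suppose that a class $C$ meets both $Q_s$ and $Q_t$, where $s<t$. Then \eqref{eq: greedy} gives $V(Q_t)\cap C=\{t\}$. Hence $C\subseteq[T]$, and \eqref{eq: greedy} applied to $s$ gives $V(Q_s)\cap C=\{s\}$. In other words:
\begin{equation}\label{eq: classes}
\text{if two paths of $\cQ$ meet a class, each does so only in its terminal vertex.}
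\end{equation}
In particular, the paths of $\cQ$ are disjoint. Since $|\cQ|=|T|\leq|\hB|<|\hA|$, they form a hindrance in $(D^{*},\hA,\hB)$.

Finally, let $K$ be a component of $(V,E(\cP)\cup E(\cQ))$. Any two paths of $\cQ$ in $K$ are joined by a finite sequence of paths of $\cQ$ in which consecutive members meet a common class. By \eqref{eq: classes}, all paths of $\cQ$ in $K$ therefore end in the same class, so there are only finitely many of them. The vertex set of $K$ is either a single class or the union of the classes that meet these paths, and hence it is finite. Now Lemma \ref{lem: transfer}, with $X=\hA$, proves Theorem \ref{thm: main}.\qed

\subsection{Proof of Corollary \ref{cor: bipartite}}
Direct every edge of $G$ from $A$ to $B$. Then $M$ becomes a wasteful partial linkage, so the resulting web has a hindrance $\cH$. Put $X:=A\setminus\ter(\cH)$. As $\ter(\cH)$ meets every edge, each vertex of $N_G(X)$ is the end of a path in $\cH$. These paths are disjoint single edges starting in $X$, and they avoid the nonempty set $A\setminus\ini(\cH)\subseteq X$. Hence they match $N_G(X)$ into a proper subset of $X$.\qed

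\section{Outlook}\label{sec: outlook}
Jo\'o \cite{J1} asked whether the passage from a $\kappa$-hindrance to a hindrance in \cite{AB} can be made without bipartite conversion. We do not settle this here. That step involves stationary sets, whereas Lemma \ref{lem: separator} uses only cardinalities.

The matroidal analogue of Theorem \ref{thm: main}, conjectured in \cite{J1}, was proved in \cite{J2}. It states that a pair $(M,N)$ of finitary matroids on the same ground set is hindered, in the sense defined there, if some common independent set $I$ satisfies $r(M/I)<r(N/I)$. Its proof uses Fodor's lemma and an auxiliary ``popularity matroid''.

\begin{question}
Can a closure argument like Lemma \ref{lem: separator} replace these tools?
\end{question}

\begin{thebibliography}{9}

\bibitem{A83}
R.~Aharoni, \emph{Menger's theorem for graphs containing no infinite paths}, European J. Combin. \textbf{4} (1983), 201--204.

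\bibitem{A84}
R.~Aharoni, \emph{K\"onig's duality theorem for infinite bipartite graphs}, J. London Math. Soc. (2) \textbf{29} (1984), 1--12.

\bibitem{AB}
R.~Aharoni and E.~Berger, \emph{Menger's theorem for infinite graphs}, Invent. Math. \textbf{176} (2009), 1--62.

\bibitem{J1}
A.~Jo\'o, \emph{Hindrance from a wasteful partial linkage}, Electron. J. Combin. \textbf{32}(3) (2025), Paper P3.10; arXiv:2410.19583.

\bibitem{J2}
A.~Jo\'o, \emph{Hindrance from a wasteful common independent set}, arXiv:2501.04342 (2025).

\end{thebibliography}

\end{document}
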